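\documentclass{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}{Conjecture}

\newcommand{\ran}{\operatorname{ran}}
\newcommand{\cat}{{}^\frown}

\title{Baire Box Powers and Cohen Subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Galvin and Scheepers proved it consistent, relative to a proper class of measurable cardinals, that the nonempty player has a winning strategy in the Banach-Mazur game on every space whose box powers are all Baire. We give a short proof that needs no large cardinals. The statement holds after adding to the constructible universe a Cohen subset of each uncountable regular cardinal. It fails after adding a Cohen real, and so is independent of {\sf ZFC}.\footnote{{\bf Key words and phrases:} Baire space, box product, multiboard game, Easton forcing.}
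\end{abstract}

A space is \emph{Baire} if countably many dense open sets always have dense intersection. In the \emph{Banach-Mazur game} ${\sf BM}(X)$ on a space $X$, White and Black take turns choosing the terms of a sequence $B_0\supseteq B_1\supseteq\cdots$ of nonempty open sets, with White moving first. Black wins exactly when $\bigcap_{n<\omega}B_n\neq\emptyset$. Two classical theorems connect these notions.

\begin{theorem}[Banach and Mazur, Oxtoby \cite{Oxtoby}]\label{oxtoby}
White has a winning strategy in ${\sf BM}(X)$ if, and only if, $X$ is not Baire.
\end{theorem}

\begin{theorem}[White \cite{White}]\label{white}
If Black has a winning strategy in ${\sf BM}(X)$, then every box power of $X$ is Baire.
\end{theorem}

Galvin and Scheepers \cite{GS} conjectured the converse of Theorem \ref{white}. Their main theorem says that this converse, together with a stronger conjecture about games on many boards, is consistent if a proper class of measurable cardinals is consistent. We obtain the same conclusion without that hypothesis.

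\begin{theorem}\label{main}
If {\sf ZFC} is consistent, then so is {\sf ZFC} together with both conjectures of Galvin and Scheepers. In particular, the converse of Theorem \ref{white} is consistent.
\end{theorem}

The proof in \cite{GS}, the only earlier one known to us, builds on work of Laver and Baumgartner and on \cite{GJM}. It collapses measurable cardinals to obtain ideals with countably closed dense families. The ideals give strategies in cut-and-choose games, these give strategies in games of Laver, and those in turn give strategies in multiboard games. Large cardinals cannot be avoided on that route: by a result of Gray and Solovay reported in \cite{GS}, the cut-and-choose strategies already have the consistency strength of a measurable cardinal. We construct the multiboard strategy directly. There is one board for each forcing condition, the generic filter chooses the moves, and a density argument finds a winning board.

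Section 1 states the conjectures and reduces the first to the second. Section 2 constructs the strategy, and Section 3 applies it in Easton's model to prove Theorem \ref{main}. Beyond elementary forcing, this proof quotes only Theorem \ref{oxtoby} and Easton's theorem. Section 4, which is not needed for Theorem \ref{main}, shows that the conjectures can fail. Section 5 lists two problems.

Throughout, spaces are nonempty and $X^\kappa$ carries the box topology. In a forcing notion, $q\le p$ means that $q$ extends $p$. Consistency proofs are phrased, as usual, in terms of countable transitive models.

\section{The two conjectures}

A \emph{$\pi$-base} for $X$ is a family of nonempty open sets such that every nonempty open set includes one of them. Following \cite{GS}, write:
\begin{quote}
${\sf B}(\lambda,\kappa)$: Black has a winning strategy in ${\sf BM}(X)$ whenever $X$ has a $\pi$-base of size at most $\lambda$ and $X^\kappa$ is Baire.
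\end{quote}

\begin{conjecture}[Galvin and Scheepers]\label{c1}
For every $\lambda\ge1$, ${\sf B}(\lambda,\kappa)$ holds for some $\kappa\ge1$.
\end{conjecture}

Let $A\subseteq{}^\omega\lambda$. In inning $n<\omega$ of the Gale-Stewart game ${\sf GS}_\lambda(A)$, player ONE chooses $a_n<\lambda$ and then player TWO chooses $c_n<\lambda$. ONE wins exactly when $(a_0,c_0,a_1,c_1,\dots)\in A$. Given a nonempty set $I$ of \emph{boards}, the game ${\sf GS}_\lambda(A,I)$ consists of simultaneous plays of ${\sf GS}_\lambda(A)$, one on each board. Thus a move is a function from $I$ to $\lambda$, and it may depend on the earlier moves on all boards. ONE wins if he wins on at least one board, and TWO wins otherwise.
\begin{quote}
${\sf D}(\lambda,\kappa)$: For every $A\subseteq{}^\omega\lambda$, one of the players has a winning strategy in ${\sf GS}_\lambda(A,\kappa)$.
\end{quote}

\begin{conjecture}[Galvin and Scheepers]\label{c2}
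For every $\lambda\ge2$, ${\sf D}(\lambda,\kappa)$ holds for some $\kappa\ge1$.
\end{conjecture}

The next theorem shows that Conjecture \ref{c2} implies Conjecture \ref{c1}. Both it and the idea of its proof are from \cite{GS}.

\begin{theorem}[Galvin and Scheepers]\label{reduction}
If $\lambda\ge2$, $\kappa\ge1$ and ${\sf D}(\lambda,\kappa)$ holds, then so does ${\sf B}(\lambda,\kappa)$.
\end{theorem}

\begin{proof}
Suppose that $X$ has a $\pi$-base of size at most $\lambda$ and that $X^\kappa$ is Baire. Define nonempty open sets $U_s$ for $s\in{}^{<\omega}\lambda$ as follows. Put $U_\emptyset=X$, and let $(U_{s\cat\xi}:\xi<\lambda)$ list, possibly with repetitions, the members of the $\pi$-base that are included in $U_s$. Put
\[
A=\Bigl\{x\in{}^\omega\lambda:\bigcap_{n<\omega}U_{x\restriction n}=\emptyset\Bigr\}.
\]

Suppose ONE has a winning strategy in ${\sf GS}_\lambda(A,\kappa)$. White can use it in ${\sf BM}(X^\kappa)$. When ONE has moved and board $\alpha$ is in position $s_\alpha$, White plays $\prod_{\alpha<\kappa}U_{s_\alpha}$. Black's reply includes a box $\prod_{\alpha<\kappa}U_{s_\alpha\cat\xi_\alpha}$, and White records $(\xi_\alpha:\alpha<\kappa)$ as TWO's move. In the end the play on some board lies in $A$, so White's boxes have empty intersection. This contradicts Theorem \ref{oxtoby}.

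By ${\sf D}(\lambda,\kappa)$, then, TWO has a winning strategy in ${\sf GS}_\lambda(A,\kappa)$. She also has one in ${\sf GS}_\lambda(A)$: copy ONE's moves to all boards and reply as on board $0$. Black uses this strategy in ${\sf BM}(X)$. When the position is $s$ and White plays $B\subseteq U_s$, Black records as ONE's move some $\xi$ with $U_{s\cat\xi}\subseteq B$. He then plays $U_{s\cat\xi\cat\eta}$, where $\eta$ is TWO's reply. The resulting sequence is not in $A$, so Black wins.
\end{proof}

\section{Forcing conditions as boards}

A partial order is \emph{countably closed} if every descending $\omega$-sequence has a lower bound. Forcing with such an order adds no $\omega$-sequences of ground model elements.

The following theorem is the main step. Its proof borrows two familiar devices. A player keeps a descending sequence of conditions on the side, as in \cite{GJM}, and the final density argument resembles the usual proof that a Cohen subset of $\omega_1$ yields $\diamondsuit$.

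\begin{theorem}\label{strategy}
In a transitive model $W$ of {\sf ZFC}, let $\lambda\ge2$ be a cardinal and suppose that:
\begin{enumerate}
\item[(a)] $\mathbb P$ is a countably closed partial order in which every condition has $\lambda$ pairwise incompatible extensions;
\item[(b)] $A\subseteq{}^\omega\lambda$, and TWO has no winning strategy in ${\sf GS}_\lambda(A)$.
\end{enumerate}
If $H$ is $\mathbb P$-generic over $W$, then in $W[H]$ ONE has a winning strategy in ${\sf GS}_\lambda(A,\mathbb P)$.
\end{theorem}

\begin{proof}
In $W$, choose for each $p\in\mathbb P$ pairwise incompatible extensions $p*a$, for $a<\lambda$.

Let $f:\mathbb P\to\lambda$ be in $W[H]$. A \emph{decoder} for $f$ is a function $d:\mathbb P\times\mathbb P\to\mathbb P\times\lambda$ that belongs to $W$ and satisfies
\[
d(b,p)=(q,c)\quad\Longrightarrow\quad q\le p,\text{ and if }q\in H\text{ then }f(b)=c.
\]
Every $f$ has a decoder. Indeed, take a name $\dot f$ for $f$ that all conditions force to be a function from $\mathbb P$ to $\lambda$. Then choose in $W$, for each pair $(b,p)$, some $q\le p$ and $c<\lambda$ with $q\Vdash\dot f(\check b)=\check c$. In $W[H]$, fix one decoder for each $f$.

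\medskip\noindent\emph{The strategy.}
Write $f_n$ for TWO's move in inning $n$, and $d_n$ for its decoder. On board $b\in\mathbb P$, ONE computes conditions $p_n$ from his own moves $a_n$ on that board by the recursion
\begin{equation}\label{rec}
p_0=b,\qquad (p_{n+1},c_n)=d_n(b,\,p_n*a_n).
\end{equation}
He knows $p_n$ at the start of inning $n$. His move $a_n$ is the unique $a<\lambda$ with $p_n*a\in H$, or $0$ if there is no such $a$.

\medskip\noindent\emph{The strategy wins.}
Fix a play in $W[H]$ in which ONE follows this strategy. By countable closure, its sequence of decoders $(d_n:n<\omega)$ belongs to $W$.

Work in $W$ with this fixed sequence. For each $b\in\mathbb P$, recursion (\ref{rec}) makes sense for \emph{arbitrary} $a_0,a_1,\dots$ in $\lambda$, and $c_n$ depends only on $a_0,\dots,a_n$. So (\ref{rec}) defines a strategy for TWO in ${\sf GS}_\lambda(A)$. By (b) it is not a winning strategy. Hence we can choose, for each $b$, sequences $(a^b_n)$, $(c^b_n)$ and $(p^b_n)$ that satisfy (\ref{rec}) and
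\begin{equation}\label{win}
(a^b_0,c^b_0,a^b_1,c^b_1,\dots)\in A.
\end{equation}
Since $p^b_{n+1}\le p^b_n*a^b_n\le p^b_n$, we can also choose a lower bound $r_b$ for $(p^b_n:n<\omega)$. Then $r_b\le b$, so the set $\{r_b:b\in\mathbb P\}$, which lies in $W$, is dense.

By genericity there is a $b$ with $r_b\in H$. All the conditions $p^b_n$ and $p^b_n*a^b_n$ are then in $H$. Now follow the actual play on board $b$, where $p_0=b=p^b_0$. If $p_n=p^b_n$, then ONE plays $a^b_n$, because $p^b_n*a^b_n\in H$. Thus (\ref{rec}) gives $(p_{n+1},c_n)=(p^b_{n+1},c^b_n)$. As $p^b_{n+1}\in H$ and $d_n$ is a decoder for $f_n$, TWO's reply is $f_n(b)=c^b_n$. By induction, the play on board $b$ is the sequence in (\ref{win}), and ONE wins.
\end{proof}

\section{The consistency of the conjectures}

Let $M$ be a countable transitive model of ${\sf ZFC}+V=L$, so that {\sf GCH} holds in $M$. In $M$, let $\mathbb E$ be the Easton product that adds one Cohen subset to each \emph{uncountable} regular cardinal. A condition is a $\{0,1\}$-valued function $p$ on a set of pairs $(\gamma,\alpha)$, where $\gamma$ is an uncountable regular cardinal and $\alpha<\gamma$. It is required that, for every infinite regular $\mu$, the restriction $p^{\le\mu}$ of $p$ to the pairs with $\gamma\le\mu$ has size less than $\mu$. The order is reverse inclusion. Let $G$ be $\mathbb E$-generic over $M$, and put
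\[
\mathbb E^{\le\mu}=\{p^{\le\mu}:p\in\mathbb E\},\qquad G^{\le\mu}=G\cap\mathbb E^{\le\mu}.
\]
For regular $\mu$, the factor $\mathbb E^{\le\mu}$ has size at most $\mu$, and the complementary factor is closed under descending sequences of length at most $\mu$. The standard theorem on Easton products therefore applies; see \cite{Easton}, or \cite[proof of Theorem 15.18]{Jech}.

\begin{theorem}[Easton]\label{easton}
$M[G]$ is a model of {\sf ZFC} with the same cardinals and cofinalities as $M$. For every infinite regular $\mu$, each function from $\mu$ into $M$ that belongs to $M[G]$ belongs to $M[G^{\le\mu}]$.
\end{theorem}

Since $\mathbb E^{\le\omega}$ is trivial, $M[G]$ contains no new $\omega$-sequences of elements of $M$. Theorem \ref{main} follows from the next statement.

\begin{theorem}\label{model}
In $M[G]$, both ${\sf D}(\lambda,\mu^+)$ and ${\sf B}(\lambda,\mu^+)$ hold whenever $\mu$ is an uncountable regular cardinal and $2\le\lambda\le\mu$.
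\end{theorem}

\begin{proof}
Put $\kappa=\mu^+$. By Theorem \ref{reduction} it suffices to prove ${\sf D}(\lambda,\kappa)$. Let $A\subseteq{}^\omega\lambda$ be in $M[G]$. If TWO has a winning strategy in ${\sf GS}_\lambda(A)$, she wins ${\sf GS}_\lambda(A,\kappa)$ by using it on every board. So assume that she has none.

Let $W=M[G^{\le\mu}]$. Let $\mathbb P$ be the order, computed in $M$, of partial functions from $\kappa$ to $\{0,1\}$ of size less than $\kappa$. By {\sf GCH} in $M$ we have $|\mathbb P|=\kappa$. Since $\mathbb E^{\le\kappa}\cong\mathbb E^{\le\mu}\times\mathbb P$, we have $M[G^{\le\kappa}]=W[H]$ for a filter $H$ that is $\mathbb P$-generic over $W$. We check the hypotheses of Theorem \ref{strategy}.

(a) $\mathbb P$ is countably closed in $M$, and it remains so in $W$, which has no new $\omega$-sequences of conditions. Any condition leaves at least $\lambda$ points of $\kappa$ unused. The assignments of values to a fixed set of $\lambda$ such points give at least $\lambda$ pairwise incompatible extensions.

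(b) The set ${}^\omega\lambda$ is the same in $M$, $W$ and $M[G]$, and in $M$ it has size at most $\mu^{\aleph_0}=\mu$. So $A\in W$ by Theorem \ref{easton}. A winning strategy for TWO in $W$ would still be winning in $M[G]$, so $W$ contains none.

Thus in $W[H]$ ONE has a winning strategy in ${\sf GS}_\lambda(A,\kappa)$. The moves and the plays of this game are coded by functions from $\kappa$ to $\lambda$, so by Theorem \ref{easton} they are the same in $W[H]$ as in $M[G]$. The same strategy therefore wins in $M[G]$.
\end{proof}

In particular ${\sf D}(\lambda,\lambda^{++})$ and ${\sf B}(\lambda,\lambda^{++})$ hold in $M[G]$ for every infinite $\lambda$. This is the number of boards that \cite{GS} obtains by collapsing a measurable cardinal. As {\sf CH} holds in $M[G]$, we also recover the instances ${\sf D}(\aleph_0,(2^{\aleph_0})^+)$ and ${\sf B}(\aleph_0,(2^{\aleph_0})^+)$ singled out there.

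\section{An example from a Cohen real}

It was essential to leave $\omega$ out of the product $\mathbb E$. To show this we use a variant of the spaces that Fleissner and Kunen \cite{FK} built from stationary sets, together with the following known result.

\begin{theorem}[Abraham and Shelah \cite{AS}; see also Gitik \cite{Gitik}]\label{costationary}
Let $c$ be a Cohen real over a transitive model $W$ of {\sf ZFC}. In $W[c]$, every closed unbounded family of countable subsets of $\omega_2$ has a member that is not in $W$.
\end{theorem}

\begin{theorem}\label{failure}
With $W$ and $c$ as above, give $\omega_2$ the discrete topology and consider in $W[c]$ the subspace
\[
X=\{x\in{}^\omega\omega_2:\ran(x)\in W\}
\]
of the Tychonoff product ${}^\omega\omega_2$. Every box power of $X$ is Baire, but Black has no winning strategy in ${\sf BM}(X)$. Hence Conjectures \ref{c1} and \ref{c2} fail in $W[c]$.
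\end{theorem}

\begin{proof}
The sets $[s]=\{x\in X:s\subseteq x\}$, for $s\in{}^{<\omega}\omega_2$, are nonempty and form a base for $X$. So the boxes $[f]=\prod_{\alpha<\kappa}[f(\alpha)]$, for $f:\kappa\to{}^{<\omega}\omega_2$, form a base for $X^\kappa$.

Let $O\subseteq X^\kappa$ be nonempty and open, and let $D_n\subseteq X^\kappa$ be dense and open for $n<\omega$. In $W$, take a large regular $\theta$ and a countable $N\prec H(\theta)$ that contains $\kappa$ and names for $X$, $O$ and $(D_n:n<\omega)$. Still in $W$, list as $(h_n:n<\omega)$ the functions from $\kappa$ to $\omega_2$ that belong to $N$. Since $N[c]\prec H(\theta)^{W[c]}$, we can successively choose $f_n\in N[c]$ so that
\[
[f_0]\subseteq O,\qquad [f_{n+1}]\subseteq D_n,\qquad f_n(\alpha)\cat h_n(\alpha)\subseteq f_{n+1}(\alpha)\text{ for all }\alpha<\kappa.
\]
Put $x_\alpha=\bigcup_{n<\omega}f_n(\alpha)$. Each $h_n(\alpha)$ lies in $\ran(x_\alpha)$. Conversely, suppose $\xi=f_n(\alpha)(i)$. Take a name $\dot f\in N$ for $f_n$ and a Cohen condition $p$ that forces $\dot f(\alpha)(i)=\xi$. For $\beta<\kappa$, let $h(\beta)$ be the element of $\omega_2$ that $p$ forces to equal $\dot f(\beta)(i)$, or $0$ if there is none. Every Cohen condition is in $N$, so $h\in N$, and $h(\alpha)=\xi$. Therefore
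\[
\ran(x_\alpha)=\{h_n(\alpha):n<\omega\}\in W.
\]
It follows that $(x_\alpha:\alpha<\kappa)\in O\cap\bigcap_{n<\omega}D_n$. Thus $X^\kappa$ is Baire.

Now let $F$ be a strategy for Black in ${\sf BM}(X)$. Whenever $[s_0],\dots,[s_n]$ are legal moves of White against $F$, choose a finite sequence $t=\tau(s_0,\dots,s_n)$ that extends $s_n$ and satisfies $[t]\subseteq F([s_0],\dots,[s_n])$. By Theorem \ref{costationary} there is a countable set $Z=\{\xi_n:n<\omega\}\subseteq\omega_2$, not in $W$, such that ${}^{<\omega}Z$ is closed under $\tau$. Let White play the sets $[s_n]$, where
\[
s_0=(\xi_0),\qquad s_{n+1}=\tau(s_0,\dots,s_n)\cat\xi_{n+1}.
\]
The sequence $\bigcup_{n<\omega}s_n$ has range $Z$, so it is not in $X$. Hence $\bigcap_{n<\omega}[s_n]=\emptyset$, and $F$ is not a winning strategy.

So Conjecture \ref{c1} fails, and by Theorem \ref{reduction} so does Conjecture \ref{c2}.
\end{proof}

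\section{Open problems}

The first two questions in \cite{GS} ask whether the conjectures are theorems of {\sf ZFC}. By Theorems \ref{main} and \ref{failure}, both conjectures are independent of {\sf ZFC}. Our models do not separate them.

\begin{question}
Does Conjecture \ref{c1} imply Conjecture \ref{c2}?
\end{question}

The space in Theorem \ref{failure} has no $\pi$-base of size less than $\aleph_2$.

\begin{question}
Does {\sf ZFC} prove that ${\sf B}(\aleph_0,\kappa)$ holds for some $\kappa$?
\end{question}

\end{document}
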